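# Siegel's asymptotic formula for representations of quadratic forms holds in codimension four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ and $B$ be positive definite integral quadratic forms in $n$ and $m$ variables. We show that for $n\ge m+4$ the number of all integral representations of $B$ by $A$ is asymptotic to Siegel's product of local densities, with a power saving in the minimum of $B$. No condition is placed on the shape, the discriminant or the local primitivity of $B$. For every $m$, the bound $n\ge m+4$ is best possible.

## 1. Introduction

Let $A$ and $B$ be positive definite symmetric integer matrices of sizes $n>m\ge 1$. Put
$$N(A,B)=\#\{X\in\mathbb Z^{n\times m}: X^TAX=B\},\qquad \min B=\min_{0\ne x\in\mathbb Z^m}x^TBx .$$
We say that $B$ is *locally represented* if $X^TAX=B$ is soluble over every $\mathbb Z_p$. Let $\overline N(A,B)$ be the average of $N(A',B)$ over the classes $A'$ in the genus of $A$, weighted by $1/\#\mathrm{Aut}(A')$. It is positive exactly when $B$ is locally represented. For $n\ge m+2$, Siegel's theorem [Si] states that
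$$\overline N(A,B)=\alpha_\infty(A,B)\prod_p\alpha_p(A,B), \tag{1.1}$$
where
$$\alpha_\infty(A,B)=(\det A)^{-m/2}(\det B)^{(n-m-1)/2}\,\pi^{m(2n-m+1)/4}\prod_{n-m<j\le n}\Gamma(j/2)^{-1},$$
$$\alpha_p(A,B)=\lim_{s\to\infty}p^{-s(mn-m(m+1)/2)}\,\#\{X \bmod p^s: X^TAX\equiv B \bmod p^s\}.$$

### Previous results

*The asymptotic formula $N\sim\overline N$.* Raghavan [R] proved it for $n\ge 2m+3$ when $\min B\gg(\det B)^{1/m}$. Kitaoka [K1] proved it for $m=2$, $n\ge7$ and $\min B\to\infty$. Dietmann and Harvey [DH] proved it for
$$n>\bigl(2\gamma+m(m-1)\bigr)\Bigl(\frac{m(m+1)}2+1\Bigr),\qquad \gamma=\sum_{i=1}^m\frac{\log B_{ii}}{\log B_{11}},$$
with $B$ Minkowski reduced. Brandes [B] lowered this bound to one of order $m\gamma$.

The strongest known result is due to Einsiedler, Lindenstrauss, Mohammadi and Wieser. It concerns *primitive* representations, those for which all elementary divisors of $X$ are $1$. Write $N^*$ and $\overline N^*$ for the corresponding count and genus average.

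**Theorem A** ([ELMW, Theorem 2.1], over $\mathbb Q$). *Let $n\ge m+3$. There are $C_1,\delta_1>0$, depending only on $n$, such that whenever $B$ is primitively represented by $A$ over every $\mathbb Z_p$,*
$$\left|\frac{N^*(A,B)}{\overline N^*(A,B)}-1\right|\le C_1(\det A)^{C_1}(\min B)^{-\delta_1}.$$

As noted in [ELMW], this work extends to bounded imprimitivity. For $n\ge 2m+3$, very imprimitive representations are rare, and a routine summation turns Theorem A into an asymptotic formula for $N(A,B)$. In small codimension, however, every representation of $B$ may be very imprimitive.

*The local–global principle.* This is the assertion that each $A$ represents every locally represented $B$ of sufficiently large minimum. Hsia, Kitaoka and Kneser [HKK] proved it for $n\ge 2m+3$. Kitaoka showed that it fails for $n=m+3$ [K1, p. 144] and raised the question of the optimal range [K2]. His work [K2, K3], together with [EV, SP, ELMW], gives the principle in the following cases:

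- $m=2$ and $n\ge 6$;
- $3\le m\le5$ and $n\ge 2m+1$;
- $m\ge6$ and $n\ge 2m$.

This list is from [ELMW, §1.2], where the general case, and in particular $(m,n)=(4,8)$, is posed as an open question.

### New results

**Theorem 1.** *Let $n\ge m+4$. There are $C,\delta>0$, depending only on $n$, such that for all $A$ and $B$*
$$\bigl|N(A,B)-\overline N(A,B)\bigr|\le C(\det A)^C(\min B)^{-\delta}\;\overline N(A,B). \tag{1.2}$$
*In particular, $A$ represents every locally represented $B$ with $\min B>(C(\det A)^C)^{1/\delta}$.*

Both conclusions fail whenever $1\le n-m\le3$ (see §6). So for $n>m$, the asymptotic formula and the local–global principle hold for all $A$ **if and only if $n\ge m+4$**.

Theorem 1 contains the theorem of Dietmann and Harvey, including its error term. In their range $\det B\le(\min B)^\gamma\le(\min B)^n$, and $\prod_p\alpha_p\ll_A1$ (see [DH, §1]).

In codimension three we can isolate the obstruction. Suppose $B$ is locally represented, and let $U_p$ be the orthogonal complement of a copy of $B$ in $A$ over $\mathbb Q_p$. Call $p$ *exceptional* if $n=m+3$ and $U_p$ is anisotropic. Let $f=f(A,B)$ be the least positive integer such that, for each exceptional $p$, the elementary divisors of every solution $X$ over $\mathbb Z_p$ divide $f$. Then $f^2\mid\det B$, and $f=1$ if $n\ge m+4$.

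**Theorem 2.** *If $n=m+3$ and $B$ is locally represented, then (1.2) holds with $f\det A$ in place of $\det A$.*

### Method

Every representation of a lattice is a primitive representation of a unique overlattice, its *saturation*. Kitaoka [K2, K3] had the idea of looking for a primitively representable overlattice whose minimum is still large. We prove that almost every saturation, with respect to Siegel's weights, has large minimum (Theorem 3). This is the new ingredient, and its proof is elementary and independent of Theorem A. We then use Theorem A as a black box. Our $\delta$ is not numerical only because $\delta_1$ is not.

Implied constants depend only on $n$ unless indicated otherwise. In particular they never depend on $p$.

## 2. The random saturation

Write $(x,y)$ for the bilinear form and $Q(x)=(x,x)$. A lattice $\Gamma$ has dual $\Gamma^\#$, and it is *integral* if $\Gamma\subset\Gamma^\#$. Let $L$ and $M$ be lattices with Gram matrices $A$ and $B$. Put
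$$V=\mathbb QL,\qquad W=\mathbb QM,\qquad c=n-m,\qquad \Delta=\det A,\qquad \mu=\min B .$$
We write $N(M)$, $\alpha_p(M)$ and so on, suppressing $L$.

If $B$ is not locally represented, both sides of (1.2) vanish. So until §6 we assume that $B$ is locally represented and that $c\ge3$.

The isometric embeddings $\phi:W_p\to V_p$ are the solutions of $X^TAX=B$ over $\mathbb Q_p$. By Witt's theorem they form one orbit of $O(V_p)$. This orbit carries the invariant Leray measure
$$\nu_p(Z)=\lim_{s\to\infty}p^{sm(m+1)/2}\operatorname{vol}\{X\in Z: X^TAX\equiv B\bmod p^s\},$$
where $Z$ is a compact open set of matrices. The embeddings with $\phi(M_p)\subset L_p$ have total mass $\alpha_p(M)$.

Choose such an embedding $\phi_p$ at random with law $\nu_p/\alpha_p(M)$, independently for each $p$, and set
$$S_p=\phi_p^{-1}(L_p).$$
Then $S_p$ is integral and $M_p\subset S_p\subset M_p^\#$. Hence the $S_p$ are the localisations of a random integral lattice $S$ with $M\subset S\subset M^\#$. The law of $S_p$ is invariant under $O(M_p)$.

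The substitution $X=X'G$ scales Haar measure on $n\times m$ matrices by $|\det G|_p^n$. It scales Haar measure on Gram matrices by $|\det G|_p^{m+1}$. Therefore, for an integral lattice $S_0\supset M_p$,
$$\mathbb P(S_p\supset S_0)=\frac{\alpha_p(S_0)}{[S_0:M_p]^{c-1}\alpha_p(M)},\qquad 
\mathbb P(S_p= S_0)=\frac{\alpha_p^*(S_0)}{[S_0:M_p]^{c-1}\alpha_p(M)}, \tag{2.1}$$
where $\alpha_p^*$ is the density of primitive solutions.

By (1.1) and (2.1), every integral $M'\supset M$ in $W$ satisfies $\mathbb P(S\supset M')=\overline N(M')/\overline N(M)$. Also $\overline N(M')=\sum_{M''\supset M'}\overline N^*(M'')$. Möbius inversion on the finite set of integral overlattices gives
$$\mathbb P(S=M')=\overline N^*(M')/\overline N(M). \tag{2.2}$$

**Theorem 3.** *Let $\eta=1/(12m)$. For all $T\ge1$,*
$$\mathbb P(\min S\le T)\ll (f\Delta)^{\eta}\,T^{m+1}\mu^{-\eta/4}.$$

In particular, for $n\ge m+4$ the lattice $M$ has a locally primitively represented overlattice of minimum $\gg_A\mu^{1/(48m(m+1))}$.

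*Proof of Theorems 1 and 2, assuming Theorem 3.* We have $N(M)=\sum_{M'\supset M}N^*(M')$. If $\overline N^*(M')=0$, then $N^*(M')=0$. Otherwise Theorem A applies to $M'$. So by (2.2),
$$\left|\frac{N(M)}{\overline N(M)}-1\right|
\le\mathbb E\left|\frac{N^*(S)}{\overline N^*(S)}-1\right|
\le C_1\Delta^{C_1}\bigl(T^{-\delta_1}+\mathbb P(\min S\le T)\bigr).$$
Take $T=\mu^{\eta/(8(m+1))}$ and apply Theorem 3. ∎

## 3. Points on an isotropic quadric do not concentrate

Let $v$ and $|\cdot|$ be the $p$-adic valuation and absolute value. A *disc* of diameter $p^{-j}$ is a coset of $p^j\mathbb Z_p$ in $\mathbb Q_p$. The point of the next lemma is its uniformity in the lattice.

**Lemma 4.** *Let $K$ be a $\mathbb Z_p$-lattice in a nondegenerate isotropic quadratic space of dimension $r$, where $4\le r\le n$. Let $E$ be a coset of $K$ in this space, with $E=K$ if $p$ is odd, and let $0\ne\beta\in Q(E)$. Choose $u$ from $\{u\in E:Q(u)=\beta\}$ according to the normalised invariant measure of the quadric. Then for all $u_0$ and all integers $k\ge0$,*
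$$\mathbb P(u\in u_0+p^kK)\ll p^{-k/3}.$$

*Proof.* For odd $p$, the lattice $K$ has an orthogonal basis. For $p=2$, a splitting into unary and binary Jordan blocks gives a sublattice $K'\supset2K$ with an orthogonal basis. We then split $E$ into cosets of $K'$ and replace $k$ by $k-1$. So we may assume that $k\ge1$, that $Q=\sum a_iu_i^2$, and that $E=\prod D_i$ with each $D_i$ a coset of $\mathbb Z_p$.

Put $\sigma_s(Z,\gamma)=p^s\operatorname{vol}\{u\in Z:Q(u)\in\gamma+p^s\mathbb Z_p\}$. It suffices to show, after relabelling the variables, that
$$\sigma_s(E\cap\{u_1\in D'\},\gamma)\ll p^{-k/3}\sigma_s(E,\gamma) \tag{3.1}$$
for all large $s$, all $\gamma\in\mathbb Q_p$ and all discs $D'\subset D_1$ of diameter $p^{-k}$.

Since $\gamma$ is arbitrary, we may freeze any variables other than $u_1$. We may also partition their ranges into discs, rescale them, and rescale $Q$. We use two facts.

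(a) Suppose that for some $i\ne1$ the value $a_iu_i^2$ is uniformly distributed on a disc whose diameter is at least that of $\{a_1u_1^2:u_1\in D_1\}$. Then the volume of the fibre over $u_1$ does not depend on $u_1$. So (3.1) holds, even with the factor $p^{-k}$.

(b) Let $\psi$ be an additive character of $\mathbb Q_p$ with kernel $\mathbb Z_p$. Squaring and differencing shows that $|\int_D\psi(tu^2)\,du|\le\min(\operatorname{vol}D,|2t|^{-1/2})$ for any disc $D$. By Fourier inversion, for any discs $D_i$,
$$\sigma_s\Bigl(\prod D_i,\gamma\Bigr)\le\int_{\mathbb Q_p}\prod_i\min\bigl(\operatorname{vol}D_i,|2a_it|^{-1/2}\bigr)\,dt .$$

*Odd $p$.* A diagonal form is isotropic if and only if one of its two residue forms is, and every ternary form over $\mathbb F_p$ is isotropic. So some three coordinates span an isotropic subspace. Freeze the others, and label these three so that $|a_1|$ is smallest. Scale $Q$ so that $v(a_1)\in\{0,1\}$ and at least two of the three $v(a_i)$ are even.

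For $i=2,3$, choose $j_i\ge0$ with $v(a_i)+2j_i\in\{0,1\}$. The set $\mathbb Z_p\setminus p^{j_i}\mathbb Z_p$ is a finite union of discs $z(1+p\mathbb Z_p)$. On each of them $a_iu_i^2$ is uniform on $a_iz^2(1+p\mathbb Z_p)$, which has diameter at least $1$. So (a) applies there.

After rescaling $u_2$ and $u_3$, what remains is an isotropic diagonal form on $\mathbb Z_p^3$. Its coefficients have valuation $0$ or $1$, and at least two are units. Modulo $p$ it is either nondegenerate or a hyperbolic plane plus a radical. In both cases it takes every value at no fewer than $p^2-p$ nonsingular points. Hence $\sigma_s(E,\gamma)\ge 1-1/p$ for $\gamma\in\mathbb Z_p$. For other $\gamma$, both sides of (3.1) vanish. By (b), the left side of (3.1) is at most
$$\int_{\mathbb Q_p}\min\bigl(p^{-k},\;p^{1/2-k}|t|^{-1},\;p^{1/2}|t|^{-3/2}\bigr)\,dt\ll kp^{1/2-k}\ll p^{-k/3}.$$

*The prime $2$.* A disc not containing $0$ is a multiplicative coset of $1+2^j\mathbb Z_2$ for some $j\ge1$. Squaring maps it uniformly onto a coset of $1+2^{\max(3,j+1)}\mathbb Z_2$, which is again a disc.

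Label the variables so that $\{a_iu^2:u\in D_i\}$ has least diameter for $i=1$, and scale $Q$ so that this diameter is $1$. By (a) we may assume that $D_i=\mathbb Z_2$ for all $i\ge2$, and then $|a_i|\ge1$. Fact (a) also disposes of the discs $2^j\mathbb Z_2^\times$ with $|4^ja_i|\ge8$. After rescaling the variables we may therefore assume $1\le|a_i|\le4$ for all $i\ge2$.

Since $r-1\ge3$, fact (b) bounds the left side of (3.1) by $O(2^{-k})$. It remains to show that $\sigma_s(E,\gamma)$ is either $0$ or $\gg1$.

If $0\notin D_1$, then $a_1u_1^2$ is uniform on a coset of $\mathbb Z_2$. So $\sigma_s(E,\gamma)$ is the volume of the set on which $\sum_{i\ge2}a_iu_i^2$ lies in a certain coset of $\mathbb Z_2$. That set is a union of residue classes modulo $4$, which proves the claim.

If $D_1=\mathbb Z_2$, then $|a_1|=1$. Up to scaling the variables by units, $Q$ is now one of $O(1)$ isotropic forms. Each value of such a form is taken at a vector of norm $\gg1$. Indeed, values close to $0$ are taken near a primitive zero, and the other values cannot be taken at small vectors. Hensel's lemma at such a vector proves the claim. ∎

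## 4. Local covers

In this section we fix $p$ and drop it from the notation, so that $L$, $M$ and $S$ are $\mathbb Z_p$-lattices. The *order* of $x\in W$ means its order in $W/M$. Define $b\ge0$ by
$$(M^\#,M^\#)=p^{-b}\mathbb Z_p,\qquad\text{so that } p^bM^\#\subset M .$$
For an integral lattice $S_0\supset M$, put
$$a(S_0)=\max\{-v(Q(\zeta)):\zeta\in S_0^\#\}\le b .$$

### 4.1 Saturation rarely lowers the level

**Lemma 5.** *If $p$ is not exceptional, then $\mathbb P(a(S)\le b-k)\ll p^{-k/6}$ for every integer $k\ge1$.*

*Proof.* Let $\kappa=v(2)$. Choose $\zeta\in M^\#$ with $|Q(\zeta)|$ maximal. Then $\zeta$ is primitive in $M^\#$, and polarisation gives $v(Q(\zeta))\le\kappa-b$. Put
$$z=\zeta/Q(\zeta),\qquad \beta=Q(z),\qquad W_1=\zeta^\perp,$$
so that $v(\beta)\ge b-\kappa$. Choose $y\in M$ with $(y,\zeta)=1$. Then $M=(M\cap W_1)\oplus\mathbb Z_py$ and $y-z\in W_1$. For odd $p$ we have $z\in p^bM^\#\subset M$, and we take $y=z$.

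Condition on the restriction $\phi_1$ of the random embedding $\phi$ to $W_1$. Put $V_1=\phi_1(W_1)^\perp$ and $K=L\cap V_1$. The extensions of $\phi_1$ correspond to the vectors $u=\phi(z)\in V_1$ with $Q(u)=\beta$. By Fubini's theorem for the Leray measure, the measure on this fibre is the $O(V_1)$-invariant one. The condition $\phi(y)\in L$ restricts $u$ to a coset of $K$, which is $K$ itself for odd $p$. The space $V_1\cong U_p\perp\langle\beta\rangle$ is isotropic, because either $\dim V_1\ge5$ or $U_p$ is isotropic. So Lemma 4 applies to $u$.

Let $\phi^*$ be the adjoint of $\phi$. For $\lambda\in L^\#$ we have $\phi^*\lambda\in S^\#$, and
$$Q(\phi^*\lambda)=Q(\phi_1^*\lambda)+(\lambda,u)^2/\beta .$$
If $a(S)\le b-k$, this number lies in $p^{k-b}\mathbb Z_p$. So if $u$ and $u'$ both give $a(S)\le b-k$, then
$$(\lambda,u)^2-(\lambda,u')^2\in p^{k-\kappa}\mathbb Z_p .$$
Hence one of the two numbers $(\lambda,u\pm u')$ lies in $p^{k'}\mathbb Z_p$, where $k'=\lceil(k-\kappa)/2\rceil$.

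Let $\lambda$ run through a basis of $L^\#$. We find that all such $u$ lie in at most $2^n$ cosets of $p^{k'}L$, and hence in at most $2^n$ cosets of $p^{k'}K$. By Lemma 4, the conditional probability is $\ll p^{-k'/3}\ll p^{-k/6}$. ∎

### 4.2 Moving a lattice inside a larger integral lattice

**Lemma 6.** *Let $S_0\supset M$ be integral, put $a=a(S_0)$, and let $1\le j\le e$. Assume one of the following:*

1. *$2j\le a$ and $e-j>b-a$;*
2. *$p$ is odd, $e=j=1$ and $a=b\ge2$.*

*Then there are an integral lattice $\Gamma$ and a random element $h\in O(M)$ such that, for every $x$ of order $p^e$,*
$$\mathbb P_h(x\in hS_0)\le 6p^{-j}\,\mathbf 1_\Gamma(x).$$

*Proof.* Fix $\zeta\in S_0^\#\subset M^\#$ with $v(Q(\zeta))=-a$, and put $S'=S_0\cap p^{-e}M$. If $h\in O(M)$ and $x\in hS_0$ has order $p^e$, then
$$x\in hS'\qquad\text{and}\qquad(x,h\zeta)\in\mathbb Z_p. \tag{4.1}$$
We shall arrange that $hS'\subset\Gamma$ always, and that the second condition is unlikely for $x\in\Gamma$.

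*Case 1.* Put $i=e-j>b-a$, and define
$$J=\mathbb Z_p\zeta+p^iM^\#,\qquad \Gamma=S'+p^{a-j}J .$$
We have $(J,J)\subset p^{-a}\mathbb Z_p$ and $(S',J)\subset p^{-j}\mathbb Z_p$. Hence
$$(\Gamma,J)\subset p^{-j}\mathbb Z_p. \tag{4.2}$$
Since $S'$ is integral and $a\ge2j$, it follows that $\Gamma$ is integral.

Choose $\xi$ uniformly from $p^iM^\#$, and define the skew-adjoint operator
$$Yw=\frac{(w,\zeta)\,\xi-(w,\xi)\,\zeta}{Q(\zeta)} .$$
Then $YM\subset p^{a+i}M^\#\subset pM$. By (4.2), also $Y\Gamma\subset p^{a-j}J\subset\Gamma$. Therefore
$$h=(1+2Y)(1-4Y^2)^{-1/2}=(1+2Y)\sum_{l\ge0}\binom{2l}{l}Y^{2l}$$
converges, satisfies $h^*h=1$, and preserves both $M$ and $\Gamma$. In particular $hS'\subset\Gamma$.

The vector $Y\zeta$ is the projection $\xi'$ of $\xi$ to $\zeta^\perp$, and $Y^2\zeta=-Q(\xi')Q(\zeta)^{-1}\zeta$. This eigenvalue lies in $p\mathbb Z_p$ because $YM\subset pM$. So $h\zeta$ is a unit multiple of $\zeta+2\xi'$. The second condition in (4.1) therefore reads
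$$(x,\zeta)+2(x',\xi)\in\mathbb Z_p,\qquad\text{where } x'=x-\frac{(x,\zeta)}{Q(\zeta)}\zeta. \tag{4.3}$$

Let $x\in\Gamma$ have order $p^e$. By (4.2),
$$x-x'\in p^{a-j}M^\#\subset p^{a-j-b}M\subset p^{1-e}M .$$
So $x'$ also has order $p^e$, and $(x',\xi)$ is uniformly distributed on $p^{-j}\mathbb Z_p$. Thus (4.3) has probability at most $2p^{-j}$.

*Case 2.* Put $\Gamma=S'+p^{b-1}M^\#\subset p^{-1}M$. This lattice is integral, since $(p^{-1}M,p^{b-1}M^\#)\subset\mathbb Z_p$.

A nonzero quadratic form over $\mathbb F_p$ vanishes on at most a proportion $2/p$ of all vectors. So the set of $\omega\in M^\#$ with $v(Q(\omega))=-b$ has relative measure at least $1-2/p\ge1/3$. Choose $\omega$ uniformly from this set, and let $h$ be the reflection in $\omega$. Then $(h-1)M\subset p^bM^\#$. Hence $h\in O(M)$ and $hS'\subset\Gamma$.

For $x$ of order $p$, the second condition in (4.1) says that
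$$F(\omega):=p^{b+1}\bigl((x,\zeta)Q(\omega)-2(\zeta,\omega)(x,\omega)\bigr)\equiv0\pmod p .$$
The quadratic form $F$ on $M^\#/pM^\#$ is nonzero. Indeed, if $(x,\zeta)\notin\mathbb Z_p$, then $F(\zeta)$ is a unit. Otherwise $F$ is, modulo $p$, a product of two nonzero linear forms. So the probability is at most $6/p$. ∎

### 4.3 Level $p$

Lemma 6 says nothing when $b=1$. There we use the following bound.

**Lemma 7.** *Suppose that $b=1$, that $p\nmid2\Delta$ and that $p$ is not exceptional. Let $p^r=[M^\#:M]$. There is an event $\mathcal B$ of probability $O(1/p)$ such that every $x$ of order $p$ satisfies*
$$\mathbb P(x\in S\text{ and not }\mathcal B)\ll p^{-r/2}\,\mathbf 1_{M^\#}(x).$$

*Proof.* The form $pQ$ makes $M^\#/M$ a nondegenerate quadratic space of dimension $r$ over $\mathbb F_p$. Integral lattices $S_0\supset M$ correspond to its totally isotropic subspaces. The space $S_0^\#/S_0$ is nondegenerate of dimension
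$$\rho(S_0)=r-2\dim(S_0/M).$$
This is also the dimension of the radical of $S_0/pS_0$.

We claim that
$$\alpha_p^*(S_0)\asymp1\qquad\text{whenever }\rho=\rho(S_0)\le3. \tag{4.4}$$
By Hensel's lemma, $p^{mn-m(m+1)/2}\alpha_p^*(S_0)$ is the number of injective isometries $S_0/pS_0\to L/pL$. Take an orthogonal basis of $S_0/pS_0$ with the radical vectors last, and choose their images in turn.

The $i$th image lies in the orthogonal complement of the earlier ones, which has dimension $n-i+1$. It must have prescribed norm and be nonzero modulo the radical of that complement. The quotient of the complement by its radical has dimension at least $c+1$ for the non-radical basis vectors. For the $l$th radical vector it has dimension $c+\rho-2(l-1)$. If this quotient has dimension at least $3$, or is a hyperbolic plane, there are $\asymp p^{n-i}$ choices. This proves (4.4), except that for $c=\rho=l=3$ we must check that the plane is hyperbolic.

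In that case, write $S_0$ as the orthogonal sum of a unimodular lattice and a $p$-modular ternary lattice $P$. Embed the unimodular part in $L$, with unimodular complement $L'$ of rank $6$. By Witt cancellation, $\mathbb Q_pL'\cong U_p\perp\mathbb Q_pP$. Both summands are isotropic. So this space is the sum of two hyperbolic planes and a plane representing a number of odd valuation. An anisotropic unimodular plane represents no such number. Hence $L'/pL'$ is split, and the plane in question is hyperbolic. This proves (4.4).

Let $\mathcal B$ be the event that $S\ne M$ and $\rho(S)\le1$. For each such value $S_0$ of $S$, choose $S_1$ of index $p$ in $S_0$ with $S_1\supset M$. Then $\rho(S_1)\le3$, so (2.1) and (4.4) give
$$\mathbb P(S=S_0)\ll p^{1-c}\,\mathbb P(S=S_1).$$
Each $S_1$ arises from at most $p+1$ lattices $S_0$, because $S_0/S_1$ is an isotropic line in $S_1^\#/S_1$. Hence $\mathbb P(\mathcal B)\ll p^{2-c}\le p^{-1}$.

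Outside $\mathcal B$, the group $S/M$ has at most $p^{r/2-1}$ nonzero elements, all isotropic. Every reflection of $M^\#/M$ lifts to a reflection in $O(M)$. By the theorems of Witt and Cartan–Dieudonné, $O(M)$ is therefore transitive on the nonzero isotropic vectors of $M^\#/M$. If there are any such vectors, there are $\gg p^{r-1}$ of them. The law of $S$ and the event $\mathcal B$ are $O(M)$-invariant. So the required probability is $\ll p^{r/2-1}/p^{r-1}=p^{-r/2}$. ∎

### 4.4 The covering estimate

Let $\Gamma$ be a lattice over $\mathbb Z$ or $\mathbb Z_p$. Let $D(\Gamma)$ be the least positive integer clearing the denominators of all determinants $\det((x_i,x_j))_{i,j\le k}$, where $k\le m$ and $x_1,\dots,x_k\in\Gamma$. Integral lattices have $D(\Gamma)=1$, and over $\mathbb Z$ we have $D(\Gamma)=\prod_pD(\Gamma_p)$. Put
$$\theta=\frac12-\frac1{2m}.$$

An *$e$-cover* is a finitely supported function $w\ge0$ on the $\mathbb Z_p$-lattices in $W$ such that
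$$\mathbb P(x\in S)\le\sum_\Gamma w(\Gamma)\mathbf 1_\Gamma(x)\qquad\text{for all $x$ of order }p^e .$$
Its *cost* is $\sum_\Gamma w(\Gamma)D(\Gamma)^\theta$. The law of $S$ is an $e$-cover of cost $1$, which we call the trivial cover.

**Proposition 8.** *For every $p$ and every $e\ge1$ there is an $e$-cover of cost*
$$\ll\gcd(p^e,f\Delta)^\eta\,p^{-\eta e}.$$

*Proof.* The trivial cover suffices if $p^e\mid f\Delta$ or $p^e=2$. If $e>b$, or if $p$ is exceptional and $p^e\nmid f$, then $S$ never contains an element of order $p^e$, and $w=0$ will do. So assume that $p$ is not exceptional, that $e\le b$, and that $p\nmid2\Delta$ if $e=1$.

Suppose first that $b=1$, so that $e=1$. In the notation of Lemma 7, give weight $\mathbb P(S=S_0\text{ and }\mathcal B)$ to each integral $S_0$, and weight $O(p^{-r/2})$ to $M^\#$. This is a $1$-cover. An orthogonal basis and the Cauchy–Binet formula show that $D(M^\#)=p^r$. So the cost is
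$$\ll p^{-1}+p^{-r/2+r\theta}=p^{-1}+p^{-r/(2m)}\ll p^{-\eta}.$$

Now suppose that $b\ge2$, and put $j=\lceil e/6\rceil$. Call $S_0$ *good* if it satisfies one of the hypotheses of Lemma 6. We claim that
$$\mathbb P(S\text{ is not good})\ll p^{-e/12}. \tag{4.5}$$
For $e=1$, this follows from Lemma 5 with $k=1$. For $e\ge2$, put $k=e-2j+1$, and note that $k\ge e/2$. If $a=a(S_0)>b-k$, then
$$b-a\le e-2j<e-j\qquad\text{and}\qquad a\ge b-e+2j\ge2j,$$
so $S_0$ is good. Thus (4.5) again follows from Lemma 5.

Let $g$ be Haar-random in the compact group $O(M)$. Since the law of $S$ is invariant,
$$\mathbb P(x\in S)=\sum_{S_0}\mathbb P(S=S_0)\,\mathbb P_g(x\in gS_0).$$
For good $S_0$, take $\Gamma$ and $h$ from Lemma 6, with $h$ independent of $g$. Then $gh$ is also Haar-random. So for $x$ of order $p^e$,
$$\mathbb P_g(x\in gS_0)=\mathbb P_{g,h}(g^{-1}x\in hS_0)\le6p^{-j}\,\mathbb P_g(x\in g\Gamma).$$
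Insert this bound for the good $S_0$ and leave the other terms unchanged. Every lattice has a finite $O(M)$-orbit, so the result is an $e$-cover supported on integral lattices. Its cost is at most
$$6p^{-j}+\mathbb P(S\text{ is not good})\ll p^{-e/12}\le p^{-\eta e}. \qquad ∎$$

## 5. Proof of Theorem 3

We return to lattices over $\mathbb Z$. Let $\mathcal X$ be the set of $x\in W$ for which $Q(x)$ is an integer in $[1,T]$.

**Lemma 9.** *Every full lattice $\Gamma\subset W$ satisfies $\#(\Gamma\cap\mathcal X)\ll T^{(m+1)/2}D(\Gamma)^\theta$.*

*Proof.* Take a Minkowski reduced basis of $\Gamma$, with lengths $\lambda_1\le\dots\le\lambda_m$, and put $R_i=\max(1,\sqrt T/\lambda_i)$. The coordinates of any $x\in\Gamma\cap\mathcal X$ satisfy $x_i\ll R_i$. Given $Q(x)$ and $x_2,\dots,x_m$, there are at most two choices of $x_1$. Since $R_1$ is the largest of the $R_i$,
$$\#(\Gamma\cap\mathcal X)\ll TR_2\cdots R_m\le T(R_1\cdots R_m)^{1-1/m}.$$
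For each $k$, Hadamard's inequality shows that $(\lambda_1\cdots\lambda_k)^2$ is at least the Gram determinant of the first $k$ basis vectors. That determinant is at least $1/D(\Gamma)$. Hence $R_1\cdots R_m\le T^{m/2}D(\Gamma)^{1/2}$, and the lemma follows. ∎

Let $d(x)$ be the order of $x$ in $W/M$. Since $S$ is integral and contained in $M^\#$,
$$\mathbb P(\min S\le T)\le\sum_{d\ge1}\Sigma_d,\qquad \Sigma_d=\sum_{\substack{x\in\mathcal X\cap M^\#\\ d(x)=d}}\mathbb P(x\in S).$$

*The size of each term.* If $d(x)=d$, independence gives $\mathbb P(x\in S)=\prod_{p\mid d}\mathbb P(x\in S_p)$. For each $p^e\,\|\,d$, take the $e$-cover $w_p$ of Proposition 8. A family $(\Gamma_p)_{p\mid d}$ determines a global lattice $\Gamma$, with $\Gamma_p=M_p$ for $p\nmid d$. By Lemma 9,
$$\Sigma_d\le\sum_{(\Gamma_p)}\#(\Gamma\cap\mathcal X)\prod_{p\mid d}w_p(\Gamma_p)
\ll T^{(m+1)/2}\prod_{p\mid d}\operatorname{cost}(w_p).$$
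The implied constant of Proposition 8 occurs once for each prime factor of $d$, and so contributes $O(d^{\eta/4})$ in total. Therefore
$$\Sigma_d\ll (f\Delta)^\eta\,T^{(m+1)/2}\,d^{-3\eta/4}. \tag{5.1}$$

*Few values of $d$ occur.* Let $R\ge1$ be a power of $2$, and suppose that $x\in\mathcal X\cap M^\#$ has order $d\in[R,2R)$. Then $dx$ is a nonzero vector of $M$ with $Q(dx)\le4R^2T$. In particular,
$$R\ge\tfrac12(\mu/T)^{1/2}. \tag{5.2}$$

Let $W_R$ be the span of all $y\in M$ with $Q(y)\le4R^2T$, and put $M_R=M\cap W_R$. By Hadamard's inequality, the positive integer $\det M_R$ is at most $(4R^2T)^m$. Now $x\in W_R$ and $(x,M_R)\subset\mathbb Z$, so $x$ lies in the dual of $M_R$ in $W_R$. Its order modulo $M_R$ is $d$. Hence
$$d\mid\det M_R .$$
The lattice $M_R$ does not depend on $x$. By the divisor bound, at most $O((RT)^{\eta/4})$ values $d\in[R,2R)$ have $\Sigma_d\ne0$.

Combine this with (5.1), and sum over the powers of two $R$ satisfying (5.2). We obtain
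$$\mathbb P(\min S\le T)\ll(f\Delta)^\eta\,T^{(m+1)/2+\eta/4}\sum_RR^{-\eta/2}
\ll(f\Delta)^\eta\,T^{(m+1+\eta)/2}\mu^{-\eta/4}.$$
This proves Theorem 3, and with it Theorems 1 and 2. ∎

## 6. The codimension is optimal

Counterexamples in codimension three are due to Kitaoka [K1]. For completeness we give an explicit family of the same kind.

**Proposition 10.** *Let $m\ge1$ and $1\le n-m\le3$. There is a form $A$ of rank $n$ that fails to represent locally represented forms of rank $m$ with arbitrarily large minimum.*

*Proof.* According as $n-m=1,2,3$, let $L_0$ be
$$\langle1,363\rangle,\qquad\langle1,1,363\rangle,\qquad\langle1,1,363,363\rangle .$$
Put $L=I_{m-1}\perp L_0$ and $M_0=I_{m-1}\perp\langle3\rangle$.

Since $363=3\cdot11^2$ and $3$ is a square in $\mathbb Z_{11}$, the lattice $M_0$ is locally represented by $L$. It is not represented over $\mathbb Z$. Indeed, every copy of $I_{m-1}$ in $L$ has complement isometric to $L_0$, and $L_0$ does not represent $3$.

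Choose $t_1,\dots,t_{m-1}\in\mathbb Z_3$ so that $1,t_1,\dots,t_{m-1}$ are linearly independent over $\mathbb Q$. Put
$$\ell(x)=x_m-\sum_{i<m}t_ix_i,\qquad M_k=\{x\in M_0:\ell(x)\in3^k\mathbb Z_3\}.$$
The lattices $M_k$ are locally represented. They decrease and have intersection $0$, so $\min M_k\to\infty$.

The kernel $P$ of $\ell$ on $\mathbb Z_3M_0$ lies in $\mathbb Z_3M_k$. It has Gram matrix $I+3tt^T$, so $P\cong I_{m-1}$, and $\mathbb Z_3M_0=P\perp\mathbb Z_3z$ for some $z$.

Suppose that $\phi:M_k\to L$ is a representation, and extend it linearly. By cancellation over $\mathbb Z_3$, the complement of $\phi(P)$ in $\mathbb Z_3L$ is isometric to $\mathbb Z_3L_0$. This is a diagonal subform of $\langle1,1,3,3\rangle$, so it contains every vector of integral norm in its $\mathbb Q_3$-span. In particular it contains $\phi(z)$. Since $[M_0:M_k]$ is a power of $3$, it follows that $\phi(M_0)\subset L$, a contradiction. ∎
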